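\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}{Example}

\newcommand{\shm}{\,\triangledown\,}

\begin{document}
\begin{frontmatter}
\title{First-Order Definable Colorings and Shallow Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal C$ be a class of graphs closed under subdivisions and let $p\geq 0$. We prove that $H$-coloring is first-order definable on $\mathcal C$ for some non-bipartite graph $H$ of odd-girth greater than $2p+1$ if and only if the depth-$p$ minors of the graphs in $\mathcal C$ have bounded chromatic number. In particular, the characterization of bounded expansion conjectured by Ne\v set\v ril and Ossona de Mendez holds, even for classes that are neither hereditary nor addable.
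\end{abstract}

\begin{keyword}
coloring \sep first-order logic \sep shallow minor \sep restricted duality \sep bounded expansion
\MSC 05C15 \sep 03C13
\end{keyword}
\end{frontmatter}

\section{Introduction}

An {\em $H$-coloring} of a graph $G$ is a homomorphism from $G$ to $H$, and we write $G\rightarrow H$ when one exists. (All graphs are finite and simple.) Deciding whether $G\rightarrow H$ is NP-complete for every non-bipartite $H$ \cite{HN}. On the class of all finite structures, the $H$-coloring problems that can be defined in first-order logic are those described by finitely many forbidden homomorphisms, as shown by Atserias \cite{Atserias} and Rossman \cite{Rossman}.

Many more problems become definable when the input is restricted. We say that $H$-coloring is {\em first-order definable on} a class $\mathcal C$ if some first-order sentence $\phi$ satisfies
$$\forall G\in\mathcal C:\qquad (G\models\phi)\iff(G\rightarrow H).$$
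Ne\v set\v ril and Ossona de Mendez \cite{NO} studied this notion through the {\em odd-girth} of $H$, that is, the length of a shortest odd cycle of $H$ (infinite if $H$ is bipartite). The question behind their results can be put as follows.

\begin{problem}
\label{pb:1}
Given a class $\mathcal C$, how large can the odd-girth of a non-bipartite graph $H$ be if $H$-coloring is first-order definable on $\mathcal C$?
\end{problem}

A class is {\em hereditary}, {\em addable}, or {\em topologically closed} if it is closed under induced subgraphs, disjoint unions, or subdivisions, respectively. Bounded expansion and somewhere dense classes are defined in Section~\ref{sec:prelim}.

\begin{conjecture}[{\cite[Conjecture~1]{NO}}]
\label{conj:main}
A hereditary addable topologically closed class $\mathcal C$ has bounded expansion if and only if there are non-bipartite graphs $H$ of arbitrarily large odd-girth for which $H$-coloring is first-order definable on $\mathcal C$.
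\end{conjecture}

The main theorem of \cite{NO} proves this equivalence for hereditary topologically closed classes that are somewhere dense or have bounded expansion. The argument given there for the remaining classes has two ingredients.

The first is a structural conjecture \cite[Conjecture~2]{NO} on subdivisions of graphs of large girth and large chromatic number. It would follow from a conjecture of Thomassen \cite{Thomassen}, or from a conjecture of Erd\H os and Hajnal which Kohlmeyer and Kruer have since disproved (see \cite{NW}). However, large odd-girth is enough for the argument, and Steiner recently proved the odd-girth version of the Erd\H os--Hajnal statement.

\begin{theorem}[{Steiner \cite[Theorem~1.1]{Steiner}}]
\label{thm:steiner}
For all positive integers $\ell$ and $k$ there is an integer $h$ such that every graph with chromatic number at least $h$ has a subgraph with odd-girth greater than $\ell$ and chromatic number greater than $k$.
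\end{theorem}

The second ingredient is the homomorphism preservation theorem for hereditary addable nowhere dense classes, quoted from \cite{Dawar}. Dawar and Eleftheriadis \cite{DE} have shown that this statement is false. It fails even for coloring problems on topologically closed classes (Section~\ref{sec:fail}), so Theorem~\ref{thm:steiner} does not by itself complete the argument of \cite{NO}.

We prove Conjecture~\ref{conj:main}, and we remove two of its three hypotheses.

\begin{theorem}
\label{thm:BE}
A topologically closed class $\mathcal C$ has bounded expansion if and only if there are non-bipartite graphs $H$ of arbitrarily large odd-girth for which $H$-coloring is first-order definable on $\mathcal C$.
\end{theorem}

The class of all bipartite graphs shows that the third hypothesis cannot be dropped.

Our main result goes further and solves Problem~\ref{pb:1} exactly for every topologically closed class. Let $\mathcal C\shm p$ be the class of depth-$p$ minors of graphs in $\mathcal C$. The {\em exact distance graph} $G^{[\natural g]}$ has vertex set $V(G)$, and its edges are the pairs of vertices at distance exactly $g$ in $G$.

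\begin{theorem}
\label{thm:main}
For every topologically closed class $\mathcal C$ and every integer $p\geq 0$, the following are equivalent:
\begin{enumerate}
\item $H$-coloring is first-order definable on $\mathcal C$ for some non-bipartite graph $H$ of odd-girth greater than $2p+1$;
\item there are a graph $H$ of odd-girth greater than $2p+1$ and a first-order sentence $\phi$ such that
\begin{equation}
\label{eq:sep}
\forall G\in\mathcal C:\qquad (G\text{ is bipartite})\ \Longrightarrow\ (G\models\phi)\ \Longrightarrow\ (G\rightarrow H);\tag{S}
\end{equation}
\item there is a graph $H$ of odd-girth greater than $2p+1$ such that $G\rightarrow H$ for every $G\in\mathcal C$ of odd-girth greater than $2p+1$;
\item the graphs in $\mathcal C\shm p$ have bounded chromatic number;
\item the graphs $G^{[\natural (2p+1)]}$ with $G\in\mathcal C$ have bounded chromatic number.
\end{enumerate}
\end{theorem}

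Thus, if $q$ is the least depth at which $\mathcal C\shm q$ has unbounded chromatic number, the answer to Problem~\ref{pb:1} is $2q+1$. (For $q=0$ no non-bipartite $H$ qualifies.) This sharpens the result of \cite{NO} for somewhere dense classes too, where an upper bound was given in terms of subdivided cliques. The equivalence of (3) and (4) refines \cite[Theorem~3]{NO}, by which (3) holds for all $p$ exactly when $\mathcal C$ has bounded expansion.

The graphs $H$ are provided by the next theorem, which needs no closure assumption.

\begin{theorem}
\label{thm:dual}
For all integers $p\geq 0$ and $k\geq 1$ there are an integer $n$ and a graph $H_{p,k}$ of odd-girth $2p+3$ with the following property. If all depth-$p$ minors of a graph $G$ are $k$-colorable, then $G^{[\natural(2p+1)]}$ is $n$-colorable, and
$$(G\text{ has odd-girth greater than }2p+1)\iff(G\rightarrow H_{p,k}).$$
\end{theorem}

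For classes with bounded expansion, these conclusions are due to Ne\v set\v ril and Ossona de Mendez \cite{GradIII}. Van den Heuvel, Kierstead and Quiroz \cite{HKQ} bounded the chromatic number of $G^{[\natural(2p+1)]}$ in terms of weak coloring numbers of radius at least $2p+1$. Our bounds are numerically much weaker, but they apply to classes on which those parameters are unbounded, including some somewhere dense classes (Example~\ref{ex:all}).

Theorem~\ref{thm:steiner} is used only for the implication (2)$\,\Rightarrow\,$(4) of Theorem~\ref{thm:main}. Theorems~\ref{thm:BE} and~\ref{thm:dual} do not depend on it. We do not settle the structural conjecture \cite[Conjecture~2]{NO}, which is no longer needed here.

Section~\ref{sec:prelim} contains definitions and two lemmas on shallow minors. In Section~\ref{sec:local} we give the locality argument that replaces homomorphism preservation. Section~\ref{sec:dual} is devoted to Theorem~\ref{thm:dual}. In Section~\ref{sec:focol} we prove Theorems~\ref{thm:BE} and~\ref{thm:main} and give two examples.

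\section{Shallow Minors and Subdivisions}
\label{sec:prelim}

We follow the notation of \cite{Sparsity}. The order of a graph $G$ is $|G|$ and its chromatic number is $\chi(G)$. For a class $\mathcal C$, we write $\chi(\mathcal C)$ for the supremum of $\chi$ on $\mathcal C$. A {\em subdivision} of $G$ is obtained by replacing the edges of $G$ by internally disjoint paths of positive length. In the {\em $q$-subdivision} all these paths have length $q+1$. For odd $g$, a graph has odd-girth greater than $g$ if and only if it has no closed walk of length exactly $g$. In particular, if $G\rightarrow H$ then the odd-girth of $G$ is at least that of $H$.

A graph $K$ is a {\em depth-$p$ minor} of $G$ if $G$ contains pairwise vertex-disjoint rooted trees $T_v$ ($v\in V(K)$), in which every vertex is at distance at most $p$ from the root, such that some edge of $G$ joins $T_u$ to $T_v$ whenever $uv\in E(K)$. The set of depth-$p$ minors of $G$ is denoted by $G\shm p$, and it is closed under subgraphs. Two standard facts follow directly from the definition:
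\begin{itemize}
\item if $G$ contains a subdivision of $K$ whose paths have length at most $2p+1$, then $K\in G\shm p$;
\item $(G\shm q)\shm 1\subseteq G\shm(3q+1)$.
\end{itemize}
A class $\mathcal C$ has {\em bounded expansion} if, for each $p$, the graphs in $\mathcal C\shm p$ have bounded average degree. It is {\em somewhere dense} if some $\mathcal C\shm p$ contains all complete graphs, and {\em nowhere dense} otherwise.

Dvo\v r\'ak \cite{Dvorak08} proved that large average degree forces the $1$-subdivision of a graph of large chromatic number. The next lemma also prescribes a homomorphic image of that graph. Its proof adapts the sampling and the random choice of pairs used by Dvo\v r\'ak, Ossona de Mendez and Wu \cite{DOW}.

\begin{lemma}
\label{lem:random}
Let $k\geq 1$ and let $L$ be a graph with $\chi(L)>k$. There is a positive integer $D$ such that every graph $G$ with more than $D|G|$ edges contains the $1$-subdivision of a graph $K$ with $K\rightarrow L$ and $\chi(K)>k$.
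\end{lemma}
\begin{proof}
Let $m=|E(L)|$ and $\varepsilon=1/(4mk|L|)$. Choose a positive integer $d$ with $|L|(1-\varepsilon)^d\leq 1/2$, and put $D=2d$. The graph $G$ has a bipartite subgraph with more than $d|G|$ edges, hence a non-empty bipartite subgraph of minimum degree at least $d$. Let $A$ and $B$ be the sides of the latter, with $|A|\geq|B|$.

Label the vertices of $B$ independently: a vertex receives each label $z\in V(L)$ with probability $\varepsilon$, and no label with the remaining probability. Let $B'$ be the set of labeled vertices, and let $A'$ be the set of vertices of $A$ that have a neighbor with each label. The expectation of $|A'|$ is at least $|A|/2$ and that of $mk|B'|$ is $|B|/4$. So we can fix a labeling with $|A'|>mk|B'|$.

For $a\in A'$ and $z\in V(L)$, fix a neighbor $a_z$ of $a$ with label $z$. Independently for each $a\in A'$, choose a uniformly random edge $zz'$ of $L$ and join $a_z$ to $a_{z'}$. Let $K$ be the resulting simple graph on $B'$. The labeling is a homomorphism $K\rightarrow L$, and $G$ contains the $1$-subdivision of $K$.

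Consider any map $c:B'\rightarrow\{1,\dots,k\}$. For each $a\in A'$ the map $z\mapsto c(a_z)$ is not a proper coloring of $L$, so the edge chosen for $a$ is monochromatic with probability at least $1/m$. Hence $c$ is a proper coloring of $K$ with probability at most
$$(1-1/m)^{|A'|}<e^{-k|B'|}\leq k^{-|B'|}.$$
There are $k^{|B'|}$ maps $c$, so $\chi(K)>k$ with positive probability.
\end{proof}

By subdividing edges, we can make all the edges of a shallow minor correspond to paths of the same odd length.

\begin{lemma}
\label{lem:model}
Let $K\in G\shm p$. Then some subdivision of $G$ has a subgraph $F$, with distinct vertices $z_v$ ($v\in V(K)$), such that:
\begin{enumerate}
\item[(i)] the odd-girth of $F$ is at least that of $K$;
\item[(ii)] if $uv\in E(K)$, then $z_u$ and $z_v$ are at distance exactly $2p+1$ in $F$;
\item[(iii)] if $u$ and $v$ are in different components of $K$, then $z_u$ and $z_v$ are in different components of $F$.
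\end{enumerate}
\end{lemma}
\begin{proof}
Take trees $T_v$ as in the definition and let $z_v$ be their roots. For $x\in V(T_v)$ let $h(x)\leq p$ be the distance from $x$ to $z_v$ in $T_v$. For each $uv\in E(K)$ choose one edge $xy$ between $T_u$ and $T_v$, and replace it by a path of length $2p+1-h(x)-h(y)\geq 1$, called a {\em link}. Let $F$ be the union of the trees and the links. Then (iii) is clear.

Modulo $2$, a tree edge $xy$ has length $h(x)+h(y)$ and a link from $x$ to $y$ has length $1+h(x)+h(y)$. So the length of a cycle of $F$ that uses $t$ links is congruent to $t$, and it is at least $t$. These links define a closed walk of length $t$ in $K$. This proves (i).

Let $uv\in E(K)$. The path of $F$ from $z_u$ to $z_v$ that uses a single link has length $2p+1$. On a path that uses at least two links, the part from $z_u$ to the far end $y$ of the first link has length $2p+1-h(y)\geq p+1$. The same bound holds for the part from the start of the last link to $z_v$. This proves (ii).
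\end{proof}

\section{Locality Instead of Homomorphism Preservation}
\label{sec:local}

\subsection{Failure of preservation}
\label{sec:fail}

The odd wheels of Dawar and Eleftheriadis \cite{DE} show that a definable coloring problem need not be given by finitely many forbidden homomorphisms. Let $\mathcal C$ consist of the disjoint unions of subgraphs of subdivisions of odd wheels. This class is hereditary, addable and topologically closed, and it has bounded tree-width.

A graph in $\mathcal C$ either has an odd wheel as a component or is $2$-degenerate. So it fails to be $3$-colorable exactly when the neighborhood of some vertex induces a non-empty $2$-regular graph, and this is a first-order property. On the other hand, a fixed graph that maps to a larger odd wheel also maps to a proper subgraph of that wheel, which is a $3$-colorable member of $\mathcal C$. Hence no finite set of forbidden homomorphisms defines $3$-colorability on $\mathcal C$.

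\subsection{Subdivisions that a sentence cannot distinguish}

We work directly with Gaifman's theorem. The {\em $r$-ball} of a vertex $v$ is the subgraph induced by the vertices at distance at most $r$ from $v$, rooted at $v$. A formula $\psi(x)$ is {\em $r$-local} if its truth at a vertex depends only on the isomorphism type of the $r$-ball of that vertex.

\begin{theorem}[Gaifman \cite{Gaifman}]
\label{thm:gaifman}
Every first-order sentence on graphs is equivalent to a Boolean combination of sentences of the form
$$\exists x_1\dots\exists x_s\ \Bigl(\bigwedge_{a<b}{\rm dist}(x_a,x_b)>2r\ \wedge\ \bigwedge_a\psi(x_a)\Bigr),$$
where $\psi$ is $r$-local.
\end{theorem}

The idea of hiding a structure among many copies of its local pieces goes back to Ajtai and Gurevich \cite{AG}. In our setting we can neither take copies nor delete anything, so the pieces have to be found in the given graph.

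\begin{lemma}
\label{lem:local}
For every first-order sentence $\phi$ there are positive integers $\ell$ and $N$ with the following property. Suppose that a graph $G$ has pairwise vertex-disjoint non-empty subgraphs $F_1,\dots,F_N$, each of odd-girth greater than $\ell$. Then $G$ has subdivisions $Z_0$ and $Z_1$ such that $Z_0$ is bipartite, $Z_1$ contains some $F_i$ as a subgraph, and
$$(Z_0\models\phi)\iff(Z_1\models\phi).$$
\end{lemma}
\begin{proof}
Write $\phi$ as a Boolean combination of sentences $\beta_1,\dots,\beta_t$ as in Theorem~\ref{thm:gaifman}, where $\beta_j$ has parameters $r_j,s_j$ and local formula $\psi_j$. Choose positive integers $r\geq\max r_j$ and $s\geq\max s_j$, and put
$$\ell=4r+1,\qquad N=2st+1.$$

Let $Z$ be obtained from $G$ by replacing each edge that belongs to no $F_i$ by a path of length $4r+2$, called a {\em thread}. Every cycle of $Z$ lies in some $F_i$ or contains a thread, so $Z$ has odd-girth greater than $\ell$.

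Let $Y$ be a subdivision of $Z$, possibly $Z$ itself. A vertex of $Y$ is {\em near $i$} if it is at distance at most $r$ from the subdivision of $F_i$ in $Y$. Because of the threads, vertices near distinct indices are at distance greater than $2r$. We say that $\psi_j$ {\em occurs at $i$ in $Y$} if some vertex near $i$ satisfies $\psi_j$ in $Y$.

\smallskip
{\em Construction of $Z_0$.} For $j=1,\dots,t$ in turn, consider the indices that are not yet reserved and at which $\psi_j$ occurs in $Z$. {\em Reserve} $s$ of them for $j$, or all of them if there are fewer than $s$. For each index reserved for $j$, choose a {\em witness}: a vertex near that index which satisfies $\psi_j$ in $Z$.

The $r$-balls of the witnesses are pairwise disjoint. They are bipartite, because $Z$ has odd-girth greater than $2r+1$. Choose a map $V(Z)\rightarrow\{0,1\}$ that properly colors each of these balls, and let $M$ be the set of monochromatic edges of $Z$. Let $Z_0$ be obtained from $Z$ by subdividing each edge of $M$ once. Then $Z_0$ is bipartite.

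\smallskip
{\em Construction of $Z_1$.} For each $j$, {\em mark} $s$ indices at which $\psi_j$ occurs in $Z_0$, or all of them if there are fewer than $s$. Since $N>2st$, some index $i$ is neither reserved nor marked. Let $Z_1$ be obtained from $Z$ by subdividing each edge of $M\setminus E(F_i)$ once. Then $F_i$ is a subgraph of $Z_1$.

\smallskip
We make three observations.
\begin{enumerate}
\item[(a)] Each witness has the same $r$-ball in $Z$, $Z_0$ and $Z_1$. Indeed, no edge of $M$ has both ends in this ball, and an edge with just one end in the ball has that end at distance exactly $r$ from the witness. Moreover, the witnesses are pairwise at distance greater than $2r$ in all three graphs.
\item[(b)] The graph $Z_0$ arises from $Z_1$ by subdividing edges of $F_i$. Hence the set $U$ of vertices that are not near $i$ is the same in both graphs. The $r$-balls of the vertices of $U$, and the paths of length at most $2r$ with both ends in $U$, avoid $F_i$ and its subdivision. So they too are the same in both graphs.
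\item[(c)] If $\psi_j$ occurs at $i$ in $Z_1$, then it occurs at $i$ in $Z$. Indeed, in both graphs the vertices at distance at most $2r$ from $F_i$ induce the graph obtained from $F_i$ by attaching one pendant path of length $2r$ for each end of a thread in $F_i$. This subgraph contains the $r$-ball of every vertex near $i$.
\end{enumerate}

Now fix $j$. Suppose first that $\psi_j$ occurs at $i$ in $Z_1$. By (c) it occurs at $i$ in $Z$. As $i$ was never reserved, $s$ indices were reserved for $j$. By (a), their witnesses show that $\beta_j$ holds in both $Z_0$ and $Z_1$.

Suppose next that $\psi_j$ occurs at $i$ in $Z_0$. As $i$ is not marked, $\psi_j$ occurs in $Z_0$ at $s$ other indices. This gives $s$ vertices of $U$ that satisfy $\psi_j$ and are pairwise at distance greater than $2r$ in $Z_0$. By (b), $\beta_j$ again holds in both graphs.

In the remaining case, all vertices that satisfy $\psi_j$ in either graph lie in $U$, and (b) shows that $\beta_j$ has the same truth value in both. Thus $Z_0$ and $Z_1$ agree on every $\beta_j$, and hence on $\phi$.
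\end{proof}

We now apply this to shallow minors. The last step of the next proof is the observation, used in \cite{NO}, that a homomorphism to a graph of large odd-girth separates the ends of short odd paths.

\begin{proposition}
\label{prop:obstruction}
Let $\mathcal C$ be a topologically closed class. Suppose that \eqref{eq:sep} holds for a sentence $\phi$ and a graph $H$ of odd-girth greater than $2p+1$. Then there are positive integers $\ell$ and $k$ such that every graph in $\mathcal C\shm p$ of odd-girth greater than $\ell$ is $k$-colorable.
\end{proposition}
\begin{proof}
Take $\ell$ and $N$ from Lemma~\ref{lem:local} and put $k=N(|H|+1)$. Suppose that $K\in\mathcal C\shm p$ has odd-girth greater than $\ell$ and that $\chi(K)>k$. Split the classes of an optimal coloring of $K$ into $N$ groups of more than $|H|$ classes each. The groups induce vertex-disjoint subgraphs $K_1,\dots,K_N$ with $\chi(K_i)>|H|$.

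Apply Lemma~\ref{lem:model} to the disjoint union of the $K_i$. As $\mathcal C$ is topologically closed, the resulting graph $F$ is a subgraph of some $G\in\mathcal C$. Let $F_i$ be the union of the components of $F$ that contain a vertex $z_v$ with $v\in V(K_i)$. The $F_i$ are vertex-disjoint and have odd-girth greater than $\ell$, so Lemma~\ref{lem:local} gives subdivisions $Z_0,Z_1\in\mathcal C$ of $G$.

As $Z_0$ is bipartite, it satisfies $\phi$. Hence $Z_1\models\phi$ and $Z_1\rightarrow H$, so there is a homomorphism $f:F_i\rightarrow H$ for some $i$. For each $uv\in E(K_i)$, the vertices $z_u$ and $z_v$ are joined in $F_i$ by a path of length $2p+1$. Since $H$ has no closed walk of this length, $f(z_u)\neq f(z_v)$. Thus $\chi(K_i)\leq|H|$, a contradiction.
\end{proof}

\section{Restricted Duals of Odd Cycles}
\label{sec:dual}

Throughout this section we fix $p\geq 0$ and $k\geq 1$, we put $g=2p+1$, and $G$ is a graph with $\chi(G\shm p)\leq k$. A quantity is {\em bounded} if it is at most some function of $p$ and $k$.

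Our goal is a coloring that separates the ends of walks of length $g$. As in \cite{HKQ}, we use the weak coloring numbers of Kierstead and Yang \cite{KY}. The difficulty is that our hypothesis bounds them only up to radius $p$, which is less than half the length of the walks.

\subsection{Ordering the vertices}

Given a linear order on $V(G)$, let $X_s(u)$ be the set of vertices joined to $u$ by a walk of length at most $s$ on which $u$ is the least vertex. Thus $X_s(u)$ contains $u$ and induces a subgraph of radius at most $s$. Put
$$W(x)=\{u:\ x\in X_p(u)\}.$$
This is the set of vertices that are {\em weakly $p$-reachable} from $x$.

The proof of the next lemma follows the usual route through admissibility (see \cite{Dvorak13,GKRSS,KY}). We give it in full because the exact path lengths matter.

\begin{lemma}
\label{lem:order}
There are a bounded integer $w$ and a linear order on $V(G)$ such that $|W(x)|\leq w$ for every vertex $x$.
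\end{lemma}
\begin{proof}
We may assume $p\geq 1$. Let $D$ be given by Lemma~\ref{lem:random} for $k$ and the complete graph of order $k+1$. If $G$ contains a subdivision of a graph $J$ with paths of length at most $p$, then
\begin{equation}
\label{eq:density}
|E(J)|\leq D|J|.
\end{equation}
Otherwise $G$ would contain a subdivision, with paths of length at most $2p$, of a graph that is not $k$-colorable.

Put $d=2(pD)^p$. For $v\in S\subseteq V(G)$, an {\em $S$-fan at $v$} is a family of $d+1$ paths of length at most $p$ from $v$ to $S\setminus\{v\}$, any two of which share only $v$. We claim that every non-empty set $S$ contains a vertex with no $S$-fan.

Suppose not, and fix an $S$-fan at each $v\in S$, with its paths directed away from $v$. For $i=0,\dots,p$ we construct a set $S_i\supseteq S$ with $|S_i|\leq(pD)^i|S|$ and a family $\mathcal P_i$ of initial segments of distinct fan paths. Each member of $\mathcal P_i$ will end in $S_i$ and have length at least $1$ and at most $p-i$. We start with $S_0=S$ and the family $\mathcal P_0$ of all $(d+1)|S|$ fan paths.

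Let $i<p$. After shortening, we may assume that no member of $\mathcal P_i$ has an inner vertex in $S_i$. Let $\mathcal Q$ be a maximal subfamily of $\mathcal P_i$ whose members have pairwise disjoint interiors and distinct unordered pairs of ends. By \eqref{eq:density} we have $|\mathcal Q|\leq D|S_i|$. Let $S_{i+1}$ consist of $S_i$ and the inner vertices of the paths in $\mathcal Q$, so that
$$|S_{i+1}|\leq(1+(p-1)D)|S_i|\leq pD|S_i|.$$
Any two vertices are the ends of at most two members of $\mathcal P_i$, one in each direction. So at most $2D|S_i|$ members of $\mathcal P_i$ have the same ends as a member of $\mathcal Q$, and we discard these. By maximality, every other member has an inner vertex in $S_{i+1}$. Cutting each of them at such a vertex gives $\mathcal P_{i+1}$.

The family $\mathcal P_p$ is empty, so every path has been discarded. Hence
$$(d+1)|S|\leq\sum_{i=0}^{p-1}2D(pD)^i|S|\leq d|S|,$$
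a contradiction. This proves the claim.

Define the order from the top down: if $S$ is the set of vertices not yet placed, let a vertex with no $S$-fan be the greatest element of $S$. Then no vertex $x$ has $d+1$ paths of length at most $p$ that pairwise share only $x$ and end at vertices smaller than $x$.

Let $R(v)$ be the set of vertices $u<v$ joined to $v$ by a path of length at most $p$ whose inner vertices are greater than $v$. Run a breadth-first search from $v$ that never continues from a vertex smaller than $v$, and keep only the branches that lead to $R(v)$. If $R(v)\neq\emptyset$, we get a tree of depth at most $p$ whose set of leaves is $R(v)$. Every other vertex $x$ of this tree satisfies $x\geq v$, so it is greater than all the leaves, and therefore has at most $d$ children. Thus $|R(v)|\leq d^p$.

Finally, let $u\in W(x)$, and take a path of length at most $p$ from $x$ to $u$ on which $u$ is least. The successive minima along this path form a sequence $x=y_0>y_1>\dots>y_m=u$ with $m\leq p$ and $y_{j+1}\in R(y_j)$. Hence $|W(x)|\leq(1+d^p)^p$.
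\end{proof}

We fix such an order and such an integer $w$. Two sets of vertices {\em touch} if they intersect or are joined by an edge. Let $W^g(x)$ be the set of last terms of the sequences $x=y_0,y_1,\dots,y_g$ with $y_{j+1}\in W(y_j)$. Since $y\in W(y)$, shorter sequences are included.

\begin{lemma}
\label{lem:color}
There is a coloring $c$ of $V(G)$ with a bounded number of colors in which distinct vertices $u$ and $v$ have different colors whenever
\begin{enumerate}
\item[(A)] $X_p(u)$ and $X_p(v)$ touch, or
\item[(B)] $v\in W^g(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pairs in (B) form a digraph with out-degrees at most $w^g$, so $2w^g+1$ colors suffice for them. By taking a product of colorings, it remains to deal with (A). The assumption $\chi(G\shm p)\leq k$ gives the following.
\begin{enumerate}
\item[($*$)] Every family of pairwise disjoint vertex sets, each inducing a subgraph of radius at most $p$, can be $k$-colored so that no two sets of the same color touch.
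\end{enumerate}
For $s=0,\dots,p$ we construct a coloring $c_s$ with at most $k^{1+s(w+1)}$ colors such that $X_s(u)$ and $X_s(v)$ do not touch when $u\neq v$ and $c_s(u)=c_s(v)$. For $s=0$ we apply ($*$) to the singletons.

Let $s<p$ and let $U$ be a color class of $c_s$. If $u\in U$ and $x\in X_{s+1}(u)\setminus X_s(u)$, then $x$ has a neighbor in $X_s(u)$. It follows that
\begin{equation}
\label{eq:new}
\bigl(X_{s+1}(u)\setminus X_s(u)\bigr)\cap X_s(v)=\emptyset\qquad\text{for all }u,v\in U.
\end{equation}
For $1\leq a\leq w$ and $u\in U$ put
$$Y_a(u)=X_s(u)\cup\{x\in X_{s+1}(u)\setminus X_s(u):\ u\text{ is the $a$-th element of }W(x)\}.$$
Each $Y_a(u)$ induces a subgraph of radius at most $s+1\leq p$. For fixed $a$, the sets $Y_a(u)$ with $u\in U$ are pairwise disjoint by \eqref{eq:new}. So ($*$) gives a $k$-coloring of $U$ for each $a$. Together these colorings split $U$ into at most $k^w$ parts.

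Suppose that $u,v\in U$ are distinct and that $x\in X_{s+1}(u)\cap X_{s+1}(v)$. Since $X_s(u)$ and $X_s(v)$ are disjoint, \eqref{eq:new} shows that $x$ lies in neither of them. As $u\in W(x)$, we have $x\in Y_a(u)$ for some $a$. Also $x$ has a neighbor in $X_s(v)\subseteq Y_a(v)$. So $Y_a(u)$ and $Y_a(v)$ touch, and $u$ and $v$ lie in different parts.

Within each part, the sets $X_{s+1}(u)$ are therefore pairwise disjoint. One more application of ($*$) splits each part into at most $k$ classes within which these sets do not touch. Doing this for every $U$ defines $c_{s+1}$.
\end{proof}

\subsection{Patterns of walks}

The {\em pattern} of a walk $(x_0,\dots,x_{2g})$ consists of the sequence $(c(x_0),\dots,c(x_{2g}))$ and the set of pairs $(i,j)$ with $x_i\leq x_j$. The number of patterns is bounded. The coloring $c$ may give the same color to the two ends of a walk of length $g$, but the next lemma shows that a shift by $g$ changes the pattern.

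\begin{lemma}
\label{lem:pattern}
Let $(x_0,\dots,x_{3g})$ be a walk in $G$ such that $x_i\neq x_{i+g}$ for $0\leq i\leq 2g$. Then $(x_0,\dots,x_{2g})$ and $(x_g,\dots,x_{3g})$ have different patterns.
\end{lemma}
\begin{proof}
Suppose not. Then for all $i,j\in\{0,\dots,2g\}$ we have
\begin{equation}
\label{eq:shift}
c(x_i)=c(x_{i+g})\qquad\text{and}\qquad (x_i\leq x_j)\iff(x_{i+g}\leq x_{j+g}).
\end{equation}
Call an index $i$ a {\em valley} if $p\leq i\leq 3g-p$ and $x_i\leq x_j$ whenever $|i-j|\leq p$.

We first show that there is no valley. If $i>2g-p$ is a valley, then $i-p\geq g$, so $i-g$ is a valley by \eqref{eq:shift}. It is thus enough to exclude a valley $i\leq 2g-p$. For such an $i$, the index $i+g$ is also a valley by \eqref{eq:shift}. Hence
$$x_{i+p}\in X_p(x_i)\qquad\text{and}\qquad x_{i+p+1}=x_{i+g-p}\in X_p(x_{i+g}).$$
So $X_p(x_i)$ and $X_p(x_{i+g})$ touch. As $x_i$ and $x_{i+g}$ are distinct and have the same color, this contradicts (A).

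Let $x_b$ be a least vertex of the whole walk. As $b$ is not a valley, either $b<p$ or $b>3g-p$. Reversing the walk preserves all our assumptions, so we may suppose that $b>3g-p$. Put $a=b-g$, so that $p\leq a\leq 2g$. By \eqref{eq:shift}, $x_a$ is least among $x_0,\dots,x_{2g}$.

Call an index $j$ a {\em record} if $x_j\leq x_i$ for all $i\leq j$. Both $a$ and $b$ are records. Let $j<j'$ be consecutive records with $a\leq j<j'\leq b$. Then $x_j$ is least among $x_0,\dots,x_{j'-1}$. If $j'>j+p$, this would make $j$ a valley. Hence $j'\leq j+p$, and so $x_{j'}\in W(x_j)$. Following the records from $a$ to $b=a+g$, we obtain $x_{a+g}\in W^g(x_a)$. As $x_a$ and $x_{a+g}$ are distinct and have the same color, this contradicts (B).
\end{proof}

Call a set $\mathcal W$ of walks of length $g$ in $G$ {\em non-returning} if, whenever $(x_0,\dots,x_g)$ and $(x_g,\dots,x_{2g})$ both belong to $\mathcal W$, we have $x_i\neq x_{i+g}$ for $0\leq i\leq g$. To pass from patterns to a vertex coloring, we apply the arc-coloring argument of Harner and Entringer \cite{HE} twice.

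\begin{lemma}
\label{lem:walks}
For every non-returning set $\mathcal W$ there is a coloring $\gamma$ of $V(G)$, with a bounded number of colors, in which the two ends of each walk of $\mathcal W$ have different colors.
\end{lemma}
\begin{proof}
For $P\in\mathcal W$, let $\alpha(P)$ be the set of patterns of the concatenations $PQ$, where $Q\in\mathcal W$ starts at the last vertex of $P$. For $v\in V(G)$ put
$$\gamma(v)=\{\alpha(P):\ P\in\mathcal W\text{ starts at }v\}.$$
If there are $\pi$ patterns, then $\gamma$ takes at most $2^{2^\pi}$ values.

Suppose that $P\in\mathcal W$ goes from $u$ to $v$ and that $\gamma(u)=\gamma(v)$. Then $\alpha(P)=\alpha(Q)$ for some $Q\in\mathcal W$ starting at $v$. The pattern of $PQ$ belongs to $\alpha(P)=\alpha(Q)$, so it equals the pattern of $QR$ for some $R\in\mathcal W$ starting at the last vertex of $Q$. Since $\mathcal W$ is non-returning, the walk $PQR$ contradicts Lemma~\ref{lem:pattern}.
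\end{proof}

\subsection{Construction of the dual}

The target graph below is a version of the known universal graphs for colorings that separate the ends of odd walks; see Gy\'arf\'as, Jensen and Stiebitz \cite{GJS} and Simonyi and Tardos \cite{ST}.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $n=n(p,k)$ bound the number of colors in Lemma~\ref{lem:walks}.

The set of all walks of length $g$ whose ends are at distance $g$ is non-returning. Indeed, for two consecutive such walks, $x_i$ is at distance $g-i$ from $x_g$, while $x_{i+g}$ is at distance $i$ from $x_g$. These numbers differ because $g$ is odd. Lemma~\ref{lem:walks} now gives $\chi(G^{[\natural g]})\leq n$.

Let the vertices of $\Omega$ be the tuples $(A_0,\dots,A_p)$ of subsets of $\{1,\dots,n\}$ with $A_0\neq\emptyset$. Two tuples $(A_i)$ and $(B_i)$ are adjacent if
$$A_p\cap B_p=\emptyset,\qquad\text{and}\qquad A_i\subseteq B_{i+1},\quad B_i\subseteq A_{i+1}\quad\text{for }0\leq i<p.$$
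Suppose that $(\omega_0,\dots,\omega_g)$ is a closed walk in $\Omega$. Following it in both directions, we see that coordinate $0$ of $\omega_0=\omega_g$ is contained in coordinate $p$ of both $\omega_p$ and $\omega_{p+1}$. This contradicts the adjacency of these two tuples. Hence $\Omega$ has no loop and has odd-girth greater than $g$. Let $H_{p,k}$ be the disjoint union of $\Omega$ and the cycle $C_{2p+3}$. Its odd-girth is $2p+3$.

If $G\rightarrow H_{p,k}$, then $G$ has odd-girth greater than $g$. Conversely, suppose that $G$ has odd-girth greater than $g$. Then the set of all walks of length $g$ is non-returning. Let $\gamma:V(G)\rightarrow\{1,\dots,n\}$ be given by Lemma~\ref{lem:walks} for this set, and let $A_i(v)$ be the set of colors of the last vertices of the walks of length exactly $i$ that start at $v$.

Let $uv$ be an edge. Clearly $A_i(u)\subseteq A_{i+1}(v)$ and $A_i(v)\subseteq A_{i+1}(u)$. Two walks of length $p$ starting at $u$ and at $v$ form, together with $uv$, a walk of length $g$, so $A_p(u)\cap A_p(v)=\emptyset$. Thus $v\mapsto(A_0(v),\dots,A_p(v))$ is a homomorphism from $G$ to $\Omega$.
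\end{proof}

\section{Definable $H$-colorings on Topologically Closed Classes}
\label{sec:focol}

We can now prove the two characterizations stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the following implications.
\begin{itemize}
\item (1)$\,\Rightarrow\,$(2). A non-bipartite graph $H$ has an edge, so every bipartite graph is $H$-colorable. Hence a sentence that defines $H$-coloring on $\mathcal C$ satisfies \eqref{eq:sep}.

\item (2)$\,\Rightarrow\,$(4). Take $\ell$ and $k$ from Proposition~\ref{prop:obstruction}, and then $h$ from Theorem~\ref{thm:steiner}. Since $\mathcal C\shm p$ is closed under subgraphs, $\chi(\mathcal C\shm p)<h$.

\item (4)$\,\Rightarrow\,$(3) and (4)$\,\Rightarrow\,$(5) follow from Theorem~\ref{thm:dual}.

\item (3)$\,\Rightarrow\,$(1). By adding a component $C_{2p+3}$, we may assume that $H$ is non-bipartite. A graph in $\mathcal C$ is $H$-colorable if and only if it has no closed walk of length $2p+1$. This is expressed by the sentence
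$$\forall x_0\dots\forall x_{2p}\ \bigvee_{i=0}^{2p}\neg(x_i\sim x_{i+1}),$$
where $\sim$ is adjacency and $x_{2p+1}$ stands for $x_0$.

\item (5)$\,\Rightarrow\,$(4). Let $K\in\mathcal C\shm p$. Lemma~\ref{lem:model} gives a subgraph $F$ of a graph in $\mathcal C$. Replace every edge outside $F$ by a path of length $2p+1$. In the resulting graph $G\in\mathcal C$, the vertices $z_u$ and $z_v$ are at distance exactly $2p+1$ whenever $uv\in E(K)$. Hence $\chi(K)\leq\chi(G^{[\natural(2p+1)]})$.\qedhere
\end{itemize}
\end{proof}

In the next proof, Lemma~\ref{lem:random} takes the place of Theorem~\ref{thm:steiner}.

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
Suppose that $\mathcal C$ has bounded expansion. For every $p$, the class $\mathcal C\shm p$ is closed under subgraphs and has bounded average degree, so $\chi(\mathcal C\shm p)<\infty$. The implications (4)$\,\Rightarrow\,$(3)$\,\Rightarrow\,$(1) above provide the required graphs $H$.

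For the converse, fix $q\geq 0$ and put $p=3q+1$. By assumption, $H$-coloring is first-order definable on $\mathcal C$ for some non-bipartite $H$ of odd-girth greater than $2p+1$. So Proposition~\ref{prop:obstruction} applies and gives integers $\ell$ and $k$. By a theorem of Erd\H os \cite{Erdos}, there is a graph $L$ with girth greater than $\ell$ and $\chi(L)>k$. Let $D$ be given by Lemma~\ref{lem:random} for $k$ and $L$.

Suppose that some $J\in\mathcal C\shm q$ has more than $D|J|$ edges. Then $J$ contains the $1$-subdivision of a graph $K$ with $K\rightarrow L$ and $\chi(K)>k$. This graph $K$ has odd-girth greater than $\ell$ and belongs to $(\mathcal C\shm q)\shm 1\subseteq\mathcal C\shm p$, contrary to the choice of $\ell$ and $k$. Hence the graphs in $\mathcal C\shm q$ have average degree at most $2D$. As $q$ was arbitrary, $\mathcal C$ has bounded expansion.
\end{proof}

We end with two examples. The first shows that every odd number greater than $1$ is the answer to Problem~\ref{pb:1} for some class.

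\begin{example}
\label{ex:all}
For $q\geq 1$, let $\mathcal C_q$ consist of the subdivisions of complete bipartite graphs in which every edge is replaced by a path of length at least $q$. Two vertices at distance $q$ in $C_{2q+1}$ are joined by walks of every length at least $q$. So all graphs in $\mathcal C_q$ are $C_{2q+1}$-colorable, and $C_{2q+1}$-coloring is trivially definable on $\mathcal C_q$. On the other hand, the $(2q-1)$-subdivision of every complete graph is a subgraph of a member of $\mathcal C_q$, so $\mathcal C_q\shm q$ contains all complete graphs. By Theorem~\ref{thm:main}, the answer to Problem~\ref{pb:1} is $2q+1$. The same theorem gives $\chi(\mathcal C_q\shm(q-1))<\infty$, although $\mathcal C_q$ is somewhere dense.
\end{example}

Bounded expansion can also be characterized by the chromatic numbers of shallow topological minors, and this is the characterization used in \cite{NO}. At a fixed depth, topological minors cannot replace minors in Theorem~\ref{thm:main}.

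\begin{example}
Let $G_n$ consist of disjoint paths $a_iu_ib_i$ ($1\leq i\leq n$) and, for all $i\neq j$, a path of length $3$ from $a_i$ to $b_j$ with new inner vertices. Let $\mathcal C$ be the class of all subdivisions of the graphs $G_n$. The $2$-balls of the vertices $u_i$ in $G_n$ are disjoint and pairwise touch, so $\chi(\mathcal C\shm 2)=\infty$.

Now let $J$ be a topological minor at depth $2$, that is, let a member of $\mathcal C$ contain a subdivision of $J$ with paths of length at most $5$. A path of length at most $5$ from $a_i$ to $a_j$ passes through $u_i$ or $u_j$. So the subgraph of $J$ induced by its vertices of the form $a_i$ has an orientation with out-degrees at most $1$, and is $3$-colorable. The same holds for the vertices $b_i$, and all other vertices of $J$ have degree at most $2$. Hence $\chi(J)\leq 6$.
\end{example}

\end{document}
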